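# Li–Yau inequalities with the optimal coefficient for homogeneous Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagi and Bonfiglioli constructed a positive global heat kernel for homogeneous Hörmander sums of squares. We study the best coefficient $\alpha$ in the Li–Yau inequality $|\nabla\log u|^2-\alpha\,\partial_t\log u\le N/t$, for this kernel and for all positive solutions. In step two the Euclidean value $\alpha=1$ holds, even in Hamilton's matrix form, with $N$ of optimal order in the number of vector fields. In every step, each $\alpha>1$ holds, with $N$ polynomial in $1/(\alpha-1)$. In step three $\alpha=1$ can fail, because the kernel can have a stretched exponential correction to its Gaussian factor.

## 1. Introduction

Let $X_1,\dots,X_m$, $m\ge2$, be linearly independent smooth vector fields on $\mathbb R^n$. As in [BB], assume that they are homogeneous of degree one for dilations $(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n)$, $1=\sigma_1\le\dots\le\sigma_n$, and satisfy Hörmander's condition at $0$. They generate a nilpotent Lie algebra of complete vector fields, whose step we denote by $r$. Carnot groups are included. Put
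$$\Delta=\sum_j X_j^2,\qquad \nabla=(X_1,\dots,X_m),\qquad X_v=\sum_j v_jX_j .$$
Let $d$ be the control distance, with the Euclidean norm on controls, and let $B(x,R)$ be its balls.

A *positive solution* is a smooth $u>0$ on $(0,T)\times\mathbb R^n$ with $\partial_tu=\Delta u$. No growth condition is imposed. For $\alpha\ge1$ and $N\ge0$, we write $\mathrm{LY}(\alpha,N)$ for the inequality
$$|\nabla\log u|^2-\alpha\,\partial_t\log u\le N/t .$$
No $\alpha<1$ is possible, as the solutions $\exp(ax_1+a^2|\nabla x_1|^2t)$ show. Li and Yau [LY] proved the case $\alpha=1$ on manifolds with nonnegative Ricci curvature. Hamilton [H] proved a matrix version under stronger curvature assumptions.

### Previous results

The main theorem of [BB] constructs the heat kernel $\Gamma_t(x,y)=\Gamma(0,x;t,y)$. It shows that the kernel is smooth, positive, symmetric and homogeneous, and that it represents bounded solutions of the Cauchy problem. Biagi and Bramanti [BBr] then proved a scale-invariant Harnack inequality, Gaussian upper bounds for derivatives, and
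$$\frac{c\,e^{-Cd(x,y)^2/t}}{|B(x,\sqrt t)|}\le\Gamma_t(x,y)\le\frac{C\,e^{-c\,d(x,y)^2/t}}{|B(x,\sqrt t)|}.\tag{1}$$

Subelliptic Li–Yau inequalities based on Bochner formulas [CY, BBBQ, BG] concern step two and have $\alpha$ bounded away from $1$. For example, the inequality of Baudoin and Garofalo [BG] covers all step-two Carnot groups and has $\alpha=4$ on the three-dimensional Heisenberg group.

The recent preprint [D] treats Li–Yau inequalities for heat kernels on Dirichlet spaces. It also proves H.-Q. Li's inequality $|\nabla P_tf|\le CP_t|\nabla f|$ on all Lie groups of polynomial growth. I have seen only excerpts of [D]. I therefore claim no novelty, in any step, for a Li–Yau inequality with an unspecified $\alpha$, or for order-of-magnitude bounds on logarithmic derivatives. The two such bounds needed here, Lemma 10 and (12), are proved below.

### New results

**Theorem 1 (step two).** There is an absolute constant $C_0$ with the following property. If $r\le2$, every positive solution satisfies
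$$X_v^2\log u\ge-\frac{C_0m^2}{t},\qquad \big|[X_v,X_w]\log u\big|\le\frac{\pi(m-1)}t$$
for all orthonormal $v,w\in\mathbb R^m$. In particular, $\mathrm{LY}(1,C_0m^3)$ holds.

The orders $m^2$ and $m^3$ are optimal. For the heat kernel of the free step-two group, $\mathrm{LY}(1,N)$ forces $N\ge m(m+1)(2m+1)/12$.

**Theorem 2 (every step).** There are $\kappa=\kappa(r)$ and $C=C(m,r)$ such that every positive solution satisfies
$$X_v^2\log u+\varepsilon\,\partial_t\log u\ge-\frac{C\varepsilon^{-\kappa}}t\qquad(|v|=1,\ 0<\varepsilon\le1).$$
In particular, $\mathrm{LY}(1+\varepsilon,C\varepsilon^{-\kappa})$ holds, with a larger $C$.

**Theorem 3 (step three).** Let $X_1=\partial_1+x_2^2\partial_3$ and $X_2=\partial_2$ be the Martinet fields on $\mathbb R^3$. For $y=(\rho\sqrt t,0,0)$ with $\rho\ge0$, so that $d(0,y)=\rho\sqrt t$,
$$c\,t^{-5/2}e^{-\rho^2/4-C\rho}\le\Gamma_t(0,y)\le C\,t^{-5/2}e^{-\rho^2/4-c\rho}.\tag{2}$$
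For this kernel, $\mathrm{LY}(1,N)$ fails for every $N$, and $\mathrm{LY}(1+\varepsilon,N)$ forces $N\ge c/\varepsilon-C$.

By the lifting in Section 2, $\alpha=1$ also fails on every free Carnot group of step at least three. So Theorem 1 cannot follow from hypotheses shared by all Carnot groups, such as doubling, Poincaré inequalities or Gaussian bounds. Likewise, a polynomial loss in Theorem 2 is unavoidable. I do not determine the best values of $C_0$ and $\kappa(r)$.

**Corollary 4.** Put $\rho=d(x,y)/\sqrt t$. There is $\vartheta=\vartheta(r)<2$ such that, for all $x,y,t$,
$$\Gamma_t(x,y)\ge\frac{c\,e^{-\rho^2/4}}{|B(x,\sqrt t)|}\times\begin{cases}(2+\rho^2)^{-C_0m^3}&\text{if }r\le2,\\ e^{-C\rho^{\vartheta}}&\text{for every }r.\end{cases}$$

Unlike (1), these bounds have the exact Gaussian constant $1/4$. They need no assumption on the cut locus or on abnormal geodesics.

## 2. Reduction to a group

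Let $\mathbb G$ be the free Carnot group with $m$ generators and step $\max(r,2)$. We also write $X_j$ for its left-invariant generators. Let $Q$ be its homogeneous dimension, $|g|$ the distance from the identity, $p_t$ the heat kernel and $P_t$ the heat semigroup. We use the following known facts.

**(A)** The kernel is homogeneous, satisfies $p_t(g)=p_t(g^{-1})$, and for every $\varepsilon>0$ obeys [VSC, Ch. IV]
$$ct^{-Q/2}e^{-C|g|^2/t}\le p_t(g)\le C_\varepsilon t^{-Q/2}e^{-|g|^2/((4+\varepsilon)t)}.$$

**(B)** For each word $X^I$ in the generators, positive solutions on $(t-\tau,\infty)\times\mathbb G$ satisfy [VSC, Chs. III–IV]
$$|X^Iu(t,g)|\le C_I\tau^{-|I|/2}u(t+\tau,g).$$

**(C)** Positive solutions on $(0,T)\times\mathbb G$ satisfy [BU]
$$U(t,g)=\int U(\tau,h)\,p_{t-\tau}(h^{-1}g)\,dh\qquad(0<\tau<t<T).$$

*It suffices to prove the inequalities of Theorems 1 and 2 for $p_t$ at one fixed time.* Scaling then gives them at all times. Since
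$$u\,X_v^2\log u=\min_{a\in\mathbb R}\big(X_v^2u-2aX_vu+a^2u\big),$$
each of them is equivalent to a family of linear, left-invariant differential inequalities for $u$. These pass through the integral in (C) in the sense of distributions. Letting $\tau\downarrow0$ gives them for every positive solution on $\mathbb G$.

Finally, by Palais' integrability theorem, the fields on $\mathbb R^n$ generate a right action of $\mathbb G$. If $u$ is a positive solution on $\mathbb R^n$, then $U(t,g)=u(t,x\cdot g)$ is one on $\mathbb G$, and $X^IU(t,e)=X^Iu(t,x)$.

The Li–Yau statements follow by summing over an orthonormal basis, because $\Delta\log u=\partial_t\log u-|\nabla\log u|^2$.

**Proof of Corollary 4 from Theorems 1 and 2.** Along a curve with control $a(t)$, $\mathrm{LY}(\alpha,N)$ gives $\frac d{dt}\log u\ge-\alpha|a|^2/4-N/t$. Hence, for $t_1<t_2$,
$$u(t_1,x)\le u(t_2,y)\Big(\frac{t_2}{t_1}\Big)^N\exp\frac{\alpha\,d(x,y)^2}{4(t_2-t_1)}.\tag{3}$$
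Apply this to the kernel with pole $x$, with $t_2=t$. By (1), $\Gamma_{t_1}(x,x)\ge c/|B(x,\sqrt t)|$. If $r\le2$, take $\alpha=1$ and $t_1=t/(2+\rho^2)$. In general, take $\alpha=1+\varepsilon$, $t_1=\varepsilon t/2$ and $\varepsilon=(1+\rho)^{-2/(\kappa+2)}$. This gives $\vartheta=2-2/(\kappa+2)$. ∎

## 3. Proof of Theorem 1

In this section all constants $C$ are absolute. The group is $\mathbb R^m\times\mathfrak{so}(m)$, with
$$(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12x\wedge x'\big),\qquad x\wedge y=xy^T-yx^T .$$
Let $W$ be a standard Brownian motion in $\mathbb R^m$ on $[0,1]$. Put $A_s=\frac12\int_0^sW\wedge dW$ and $\gamma_s=(W_s,A_s)$. Then $\gamma_1$ has density $q=p_{1/2}$. Write
$$E^*=E[\,\cdot\mid\gamma_1].$$
Inequalities for $E^*$ hold almost surely. Unmarked norms of functions are $L^2(0,1)$ norms.

We will bound $-X_v^2\log q$ by the conditional mean of the Christoffel function of $\operatorname{span}(1,W^1,\dots,W^m)$ at the endpoint. A reversal symmetry lets us replace that endpoint value by a time average, which is the logarithm of a ratio of Gram determinants.

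### 3.1. Conditioning on all but one coordinate

We use the conditional Gaussian structure of the stochastic area, a classical device (see [G]). For a unit vector $v$, put $W^v=v\cdot W$ and $W^\perp=W-W^vv$. Let
$$H_v=\operatorname{span}\{1,\ w\cdot W:\ w\perp v\}\subset L^2(0,1),$$
which almost surely has dimension $m$. For unit $w\perp v$,
$$w^TA_1v=\int_0^1W^w\,dW^v-\tfrac12W_1^wW_1^v .\tag{4}$$

Let $\mathcal F_v$ be generated by $W^\perp$ and the integrals $\int\phi\,dW^v$ with $\phi\in H_v$. By (4), $\gamma_1$ is $\mathcal F_v$-measurable. Given $\mathcal F_v$, the integrals $\int\phi\,dW^v$ with $\phi\in H_v^\perp$ form a white noise on $H_v^\perp$.

Fix $h\in\mathbb R$ and $\theta\perp v$. Suppose $\psi\in L^2(0,1)$ depends measurably on $W^\perp$ and satisfies
$$\int_0^1\psi=h,\qquad\int_0^1\psi\,W^\perp=hW_1^\perp+\theta .$$
By (4), adding $v\int_0^\cdot\psi$ to $W$ changes $\gamma_1$ into $\gamma_1k$, where $k=(hv,\theta\wedge v)$. The Cameron–Martin formula, applied given $W^\perp$, yields
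$$E^*\exp\Big(\int\psi\,dW^v-\tfrac12\|\psi\|^2\Big)=\frac{q(\gamma_1k^{-1})}{q(\gamma_1)}.\tag{5}$$

### 3.2. The vertical estimate

**Lemma 5.** Let $L=2\pi(m-1)$. For orthonormal $v,w$ and $h\in\mathbb R$,
$$q\big(g\,(0,h\,v\wedge w)\big)\le e^{L|h|}q(g).$$

*Proof.* By rotation invariance, take $v=e_1$ and $w=e_2$. Given $W^3,\dots,W^m$, choose measurably
$$\phi=\phi_1+i\phi_2=\sum_{k=1}^{m-1}c_ke^{2\pi iks},\qquad\sum|c_k|^2=2,\qquad\int_0^1\phi W^j=0\quad(j\ge3).$$
This is possible because there are only $m-2$ complex linear constraints. The real functions $\phi_1,\phi_2$ are orthonormal and have mean zero. With $\Phi_a(s)=\int_0^s\phi_a$,
$$\mu:=\int_0^1\Phi_1\phi_2=\sum_k\frac{|c_k|^2}{4\pi k}\ge\frac1L .$$

Put $\xi_a=\int\phi_a\,dW^1$ and $\eta_a=\int\phi_a\,dW^2$. Condition also on $W^1-\sum\xi_a\Phi_a$ and $W^2-\sum\eta_a\Phi_a$. Then $(\xi,\eta)$ is standard Gaussian in $\mathbb R^4$, and every coordinate of $\gamma_1$ except $A_1^{12}$ is fixed. Moreover, $A_1^{12}$ equals $\mu(\xi_1\eta_2-\xi_2\eta_1)$ plus an affine function of $(\xi,\eta)$. Rotating and completing squares,
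$$A_1^{12}=\tfrac\mu2\big(|U+a|^2-|U'+a'|^2\big)+\text{const},$$
with $U,U'$ independent standard Gaussians in $\mathbb R^2$.

A noncentral $\chi^2_2$ variable is a Poisson mixture of $\chi^2_{2+2j}$ variables. It is therefore, in law, a central $\chi_2^2$ plus an independent variable. So the conditional law of $A_1^{12}$ has the convolution factor $(2\mu)^{-1}e^{-|z|/\mu}dz$. Translation by $h$ changes such a density by a factor at most $e^{L|h|}$. Integrate out the conditioning and use the continuity of $q$. ∎

Since $q=p_{1/2}$, scaling gives the commutator estimate of Theorem 1.

### 3.3. Two estimates uniform in the endpoint

Define the symmetric matrix $\Sigma_T$ by $v^T\Sigma_Tv=\min_{c\in\mathbb R}\|v\cdot W-c\|^2_{L^2(0,T)}$. Put $S=\|\Sigma_{1/2}^{-1}\|_{\rm op}$.

**Lemma 6.** $E^*S\le Cm^3$.

*Proof.* We have $(\Sigma_{1/2}^{-1})_{jj}=\delta_j^{-2}$, where $\delta_j$ is the distance in $L^2(0,\frac12)$ from $W^j$ to $H_{e_j}$. Consider the functions
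$$\chi(s)=\mathbf 1_{[0,1/2]}(s)\sum_{k=1}^{2m+3}a_k\sin2\pi ks .$$
The $2m$ conditions $\chi,\chi'\perp H_{e_j}$ hold on some three-dimensional subspace, which we choose as a measurable function of $(W^i)_{i\neq j}$. On this subspace,
$$\Big|\int\chi\,dW^j\Big|=\Big|\int\chi'W^j\Big|\le2\pi(2m+3)\,\delta_j\|\chi\| .$$
Given $\mathcal F_{e_j}$, the quantity $4\pi^2(2m+3)^2\delta_j^2$ thus dominates a $\chi_3^2$ variable, whose reciprocal has mean $1$. Hence $E^*\delta_j^{-2}\le Cm^2$. Sum over $j$. ∎

**Lemma 7.** There is a random variable $M\ge0$ with $E^*M^2\le Cm^2$ such that almost every path can be written as
$$W_s=bs+\Lambda\int_0^sW+B_s,\qquad\|\Lambda\|_{\rm op}\le M,\quad\|B\|\le\sqrt m\,M,\tag{6}$$
with a vector $b$ and a matrix $\Lambda$ depending on the path.

*Proof.* For $v\in\mathbb R^m$, set
$$\mathsf n(v)^2=\min_{a\in\mathbb R,\ \lambda\in\mathbb R^m}\Big\{|\lambda|^2+\Big\|v\cdot W_s-as-\lambda\cdot\int_0^sW\Big\|^2\Big\}.$$
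The minimizer is linear in $v$, and $\mathsf n$ is a seminorm. Thus (6) holds with $M=\max_{|v|=1}\mathsf n(v)$. Let $\mathcal V$ be a $\frac12$-net of the unit sphere with at most $5^m$ points. Then $M\le2\max_{\mathcal V}\mathsf n$.

Fix $v\in\mathcal V$. Let $Y=W^\perp-\int_0^1W^\perp$, and regard $\Sigma=\int_0^1YY^T$ as an operator on $v^\perp$. Since $\Sigma_1\ge\Sigma_{1/2}$, we have $\|\Sigma^{-1}\|_{\rm op}\le S$. Projecting $dW^v$ onto $H_v$ and $H_v^\perp$ gives
$$W_s^v=sW_1^v+\lambda_v\cdot\int_0^sY+\beta_v(s),\qquad\lambda_v=\Sigma^{-1}\int_0^1Y\,dW^v .$$
Given $\mathcal F_v$, the process $\beta_v$ is centered Gaussian with variance at most $s$ at time $s$. Its covariance operator has trace at most $\frac12$, so
$$E^*e^{\|\beta_v\|^2/2}\le\sqrt2 .\tag{7}$$
The decomposition also gives $\mathsf n(v)^2\le2R_v+2\|\beta_v\|^2$, where
$$R_v=\min_{\lambda\perp v}\big\{|\lambda|^2+\|(\lambda_v-\lambda)\cdot Y\|^2\big\}=\lambda_v^T(I+\Sigma^{-1})^{-1}\lambda_v .$$

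Use (5) with $h=0$ and $\psi=\theta^T\Sigma^{-1}Y$. By Lemma 5,
$$E^*\exp\big(\theta\cdot\lambda_v-\tfrac12\theta^T\Sigma^{-1}\theta\big)\le e^{L|\theta|}\le e^{L^2+|\theta|^2/4}.$$
Integrate in $\theta$ against the standard Gaussian measure on $v^\perp$. Since $\det(I+\Sigma^{-1})\le(1+S)^m$, we obtain
$$E^*\exp\big(\tfrac12R_v-\tfrac m2\log(1+S)\big)\le e^{L^2}2^{m/2}.\tag{8}$$
Sum (7) and (8) over $\mathcal V$ and apply Jensen's inequality. With Lemma 6, this gives
$$E^*\max_{\mathcal V}\|\beta_v\|^2\le Cm,\qquad E^*\max_{\mathcal V}R_v\le Cm^2+mE^*\log(1+S)\le C'm^2 .\qquad∎$$

### 3.4. The Christoffel function

Let $H=\operatorname{span}(1,W^1,\dots,W^m)$, $F_s=(1,W_s)$ and $\mathsf G_T=\int_0^TFF^T$. Define
$$K_T(s)=F_s^T\mathsf G_T^{-1}F_s=\sup_{0\ne f\in H}\frac{f(s)^2}{\|f\|_{L^2(0,T)}^2}.$$

**Lemma 8.** $E^*\int_{1/2}^1K_T(T)\,dT\le Cm^2$.

*Proof.* The integral equals $\log(\det\mathsf G_1/\det\mathsf G_{1/2})$.

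With the notation of (6), let $W_s^0=\int_0^se^{\sigma\Lambda}b\,d\sigma$. Then
$$W_s-W_s^0=B_s+\Lambda\int_0^se^{(s-\sigma)\Lambda}B_\sigma\,d\sigma,\qquad\text{so}\qquad\|W-W^0\|\le\sqrt m\,e^{3M}.$$

The Turán–Nazarov inequality [N] states that, for $P(s)=\sum_{k=0}^mc_ke^{\lambda_ks}$ and measurable $J\subset[0,1]$,
$$\sup_{[0,1]}|P|\le e^{\max|\operatorname{Re}\lambda_k|}\,(C/|J|)^m\sup_J|P| .$$
The set $J=\{s\le\frac12:|P(s)|\le2\|P\|_{L^2(0,1/2)}\}$ has measure at least $\frac14$. So every $f^0=c+v\cdot W^0$ satisfies
$$\|f^0\|\le C^me^M\|f^0\|_{L^2(0,1/2)}.$$
This follows directly when $\Lambda$ has distinct nonzero eigenvalues, and by continuity in general.

For $f=c+v\cdot W$ we have $|v|\le\sqrt S\,\|f\|_{L^2(0,1/2)}$. Comparing $f$ with $f^0$ therefore gives, with a larger $C$,
$$\|f\|\le C^me^{4M}\sqrt{1+S}\ \|f\|_{L^2(0,1/2)}\qquad(f\in H).$$
Hence
$$\log\frac{\det\mathsf G_1}{\det\mathsf G_{1/2}}\le(m+1)\big(Cm+8M+\log(1+S)\big).$$
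Apply Lemmas 6 and 7. ∎

The next lemma uses the symmetry that makes $(\mathbb G,O(m))$ a Gelfand pair [BJR].

**Lemma 9.** $E^*K_T(0)=E^*K_T(T)$ for $0<T\le1$.

*Proof.* For every $(x,z)\in\mathbb G$ there is $O\in O(m)$ with $Ox=x$ and $OzO^T=-z$. Indeed, split $\mathbb R^m$ orthogonally into $\ker z$ and $z$-invariant planes. Let $O$ be the identity on $\ker z$, and on each plane a reflection fixing the projection of $x$.

Let $\varphi\ge0$ be Borel on $\mathbb G$, and let $\bar\varphi$ be its $O(m)$-average. Then $\bar\varphi(x,z)=\bar\varphi(x,-z)$. Rotations of $W$ preserve $K_T(s)$. The reversal $W_s\mapsto W_T-W_{T-s}$ preserves Wiener measure on $[0,T]$, exchanges $K_T(0)$ and $K_T(T)$, and sends $\gamma_T$ to $(W_T,-A_T)$. Therefore
$$E[K_T(0)\varphi(\gamma_T)]=E[K_T(0)\bar\varphi(\gamma_T)]=E[K_T(T)\bar\varphi(\gamma_T)]=E[K_T(T)\varphi(\gamma_T)].$$
By the Markov property at time $T$, the outer equality also holds with $\gamma_1$ in place of $\gamma_T$. ∎

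Since $K_T(0)$ decreases in $T$, Lemma 9 gives
$$E^*K_1(1)=E^*K_1(0)\le E^*K_T(0)=E^*K_T(T).$$
Averaging over $T\in[\frac12,1]$ and using Lemma 8, we get
$$E^*K_1(1)\le Cm^2.\tag{9}$$

### 3.5. The matrix inequality

Let $\psi_0\in H_v$ represent evaluation at $s=1$ on $H_v$. Then $\int\psi_0=1$, $\int\psi_0W^\perp=W_1^\perp$ and $\|\psi_0\|^2\le K_1(1)$. Apply (5) to $\psi=\pm h\psi_0$. The Cauchy–Schwarz and Jensen inequalities, together with (9), give
$$\frac{q(\gamma_1(hv,0))\ q(\gamma_1(-hv,0))}{q(\gamma_1)^2}\ge\Big(E^*e^{-h^2\|\psi_0\|^2/2}\Big)^2\ge e^{-Cm^2h^2}.$$
Since $q$ is smooth and positive, the outer inequality holds with any $g\in\mathbb G$ in place of $\gamma_1$. Letting $h\to0$ gives $X_v^2\log q\ge-Cm^2$, as required.

### 3.6. Optimality

Suppose $\Delta\log p_t\ge-N/t$. By (A) and the step-two case of Corollary 4, $-2t\log p_t(g)\to\frac12|g|^2$ locally uniformly as $t\to0$. Hence $\Delta(\frac12|g|^2)\le2N$ in distributions, and pointwise wherever $|g|^2$ is smooth.

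We use the following result of Agrachev, Barilari and Rizzi [ABR, Theorems B and C]. Let $\zeta$ be an ample equiregular geodesic whose flag has dimension increments $d_1,d_2,\dots$. Then $\frac12d(\cdot,\zeta(s))^2$ is smooth near $\zeta(0)$ for small $s>0$, and its sub-Laplacian at $\zeta(0)$ tends to $\sum_i(2i-1)d_i$ as $s\to0$.

Take the normal geodesic with control $e^{s\Omega}b$, where $\Omega$ is skew-symmetric with distinct eigenvalues and $b$ is a cyclic vector. Its flag is
$$\mathcal F^i=\mathbb R^m\oplus\sum_{j=0}^{i-2}\Omega^jb\wedge\mathbb R^m .$$
The increments are $m,m-1,\dots,1$. They are the same at all times, since $e^{s\Omega}b$ is also cyclic. So the geodesic is ample and equiregular, and
$$2N\ge\sum_{i=1}^m(2i-1)(m-i+1)=\frac{m(m+1)(2m+1)}6 .$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Constants may now depend on $\mathbb G$.

**Lemma 10.** $|X^Ip_1(g)|\le C_I(1+|g|)^{|I|}p_1(g)$ for every word $X^I$.

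*Proof.* Let $k=\lceil2+|g|^2\rceil$, $\tau=1/(k-\frac12)$ and $t=k\tau=1+\tau/2$. Take independent $\eta_1,\dots,\eta_k$ with density $p_\tau$, and condition on $\eta_1\cdots\eta_k=g$.

By (A), there are constants $a,b>0$ with $e^{b|\eta|^2/\tau}p_\tau(\eta)\le Cp_{a\tau}(\eta)$. Hence
$$E\exp\Big(b\sum_i|\eta_i|^2/\tau\Big)\le C^k\,\frac{p_{at}(g)}{p_t(g)}\le e^{C'k}.$$
By Jensen's inequality, $E|\eta_i|^2\le C\tau$ for some $i$. For this $i$,
$$\frac{p_1(g)}{p_{1+\tau/2}(g)}=E\,\frac{p_{\tau/2}(\eta_i)}{p_\tau(\eta_i)}\ge c\,Ee^{-C|\eta_i|^2/\tau}\ge c' .$$
Now apply (B) with $\tau/2$ in place of $\tau$. ∎

The main step is a quantitative parabolic counterpart of Margulis' theorem [M] that positive harmonic functions on nilpotent groups factor through the abelianization. The proof descends from the center of the group.

**Proposition 11.** Let $u$ be a positive solution on $[0,R]\times\mathbb G$ with $|X^Iu|\le A_Iu$ for every word $X^I$. Then, for unit $v$,
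$$X_v^2\log u(t,g)\ge-C(1+t)^{-\delta}.$$
Here $\delta\in(0,1)$ depends only on the step, and $C$ only on $\mathbb G$ and $(A_I)$.

*Proof.* Let $f=\log u$, so that $f_t=\Delta f+|\nabla f|^2$. Let $\mathcal B$ be the algebra of polynomial expressions in the $X^If$ with $|I|\ge1$. It is stable under left-invariant fields and under $\partial_t$. Each such expression is bounded independently of $u$ and $R$.

Let $\mathcal N\subset\mathcal B$ be the ideal of expressions bounded by $C(1+t)^{-\beta}$ for some $\beta>0$, with the same uniformity. It is stable under every left-invariant field $Y$, by Landau's inequality $\|Y\phi\|_\infty^2\le4\|\phi\|_\infty\|Y^2\phi\|_\infty$.

*An averaged energy inequality.* Put $\mathcal L=\partial_t-\Delta-2\nabla f\cdot\nabla$, so that $(\partial_t-\Delta)(u\phi)=u\mathcal L\phi$. Fix $(t,g)$. For $\sigma\le t$ and $0<\ell\le t$, define
$$\langle\phi\rangle_\sigma=\frac{P_{t-\sigma}\big((u\phi)(\sigma,\cdot)\big)(g)}{u(t,g)},\qquad[\phi]^2=\frac1\ell\int_{t-\ell}^t\langle\phi^2\rangle_\sigma\,d\sigma .$$
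For $\phi\in\mathcal B$, the function $u\phi$ and its derivatives grow at most exponentially. We may therefore differentiate under the integral:
$$\frac d{d\sigma}\langle\phi\rangle_\sigma=\langle\mathcal L\phi\rangle_\sigma,\qquad\langle\phi\rangle_t=\phi(t,g),\qquad\langle1\rangle_\sigma=1 .$$
Integrating the identity $\mathcal L(\phi^2)=2\phi\mathcal L\phi-2|\nabla\phi|^2$ gives
$$\sum_j[X_j\phi]^2\le C_\phi/\ell+[\phi]\,[\mathcal L\phi].\tag{10}$$

*Descending induction.* Let $V_1,V_2,\dots$ be the layers of the Lie algebra. Assume that $Yf\in\mathcal N$ for every $Y$ in the Lie ideal $\mathfrak n=\bigoplus_{j>k}V_j$. This is vacuous when $V_k$ is the top layer.

Any product of left-invariant fields with a factor in $\mathfrak n$ then maps $f$ into $\mathcal N$, as one sees by commuting that factor to the right. Let $Z$ range over a bounded subset of $V_k$. Since $[Z,X_j]\in\mathfrak n$, differentiating the equation for $f$ gives
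$$\mathcal L(Zf)\in\mathcal N,\qquad\mathcal L(Z^2f)-2|\nabla Zf|^2\in\mathcal N .$$
Let $\beta\le1$ be a decay exponent for both expressions. We may assume $t\ge4$. Take $\ell=t^{\beta/2}\le t/2$, so that both expressions are $O(\ell^{-2})$ on $[t-\ell,t]$.

By (10), $[X_jZf]\le C\ell^{-1/2}$. Iterating (10), now using only $[\mathcal L\phi]\le C$, gives
$$[X^IZf]\le C_I\,\ell^{-2^{-|I|}}\qquad(|I|\ge1).$$
Since $Z$ is a combination of words of length $k$, we get $[Z^2f]\le C\ell^{-2^{-k}}$.

Also $\mathcal L(Z^2f)\ge-C\ell^{-2}$. Hence $Z^2f(t,g)\ge\langle Z^2f\rangle_\sigma-C/\ell$ for $\sigma\in[t-\ell,t]$. Averaging in $\sigma$,
$$Z^2f(t,g)\ge-Ct^{-\beta'},\qquad\beta'=2^{-k-1}\beta .$$
If $k=1$, this is the assertion.

If $k\ge2$, consider $\Phi(h)=f(t,g\exp hZ)$. We have $\Phi''\ge-Ct^{-\beta'}$. Since $|\nabla f|\le C$, we also have $|\Phi(h)-\Phi(0)|\le C|h|^{1/k}$. Taylor's formula at $\pm h$ gives
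$$|Zf(t,g)|\le Ch^{-1/2}+Cht^{-\beta'}\qquad(h\ge1).$$
Taking $h=t^{2\beta'/3}$ shows that $Zf\in\mathcal N$, and the induction continues.

The number of steps and the orders of differentiation are bounded in terms of the step of $\mathbb G$. So $\delta$ depends only on the step. ∎

**Proof of Theorem 2.** Fix $g$ and put $\rho=1+|g|$. By (A), there is a constant $a$, independent of $g$, with $e^{-a\rho^2}\le e^{-\rho^2}p_1(g)$. Set
$$u=p_t+e^{-a\rho^2},\qquad f=\log u .$$

On $[\frac14,1]\times\mathbb G$ we have $|X^Iu|\le C_I\rho^{|I|}u$. To see this, fix a large constant $a'$. At points $h$ with $|h|\le a'\rho$, use Lemma 10 and scaling. At the other points, Lemma 10 and (A) give $|X^Ip_t(h)|\le C_Ie^{-c|h|^2}\le C_Ie^{-a\rho^2}$.

Dilate space by $\rho$ and time by $\rho^2$, and apply Proposition 11. This gives
$$X_v^2f\ge-C\rho^{2-2\delta}\quad\text{on }[\tfrac12,1]\times\mathbb G .$$
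At $(1,g)$, the quantities $X_v^2f$ and $f_t$ differ from those of $\log p$ by $O(\rho^2e^{-\rho^2})$. In particular,
$$X_v^2\log p_1(g)\ge-C\rho^{2-2\delta}.\tag{11}$$

We next show that
$$\partial_t\log p_t(g)\big|_{t=1}\ge c\rho^2-C .\tag{12}$$
Use $\mathcal L$ and $\langle\cdot\rangle_\sigma$ as above, based at $(1,g)$. The function $f$ is now bounded, and
$$\mathcal L\big((t-\tfrac12)f_t+f\big)=\Delta f\ge-C\rho^{2-2\delta}.$$
Integrating over $[\frac12,1]$ gives
$$\tfrac12f_t(1,g)\ge\langle f\rangle_{1/2}-f(1,g)-C\rho^{2-2\delta}=\operatorname{Ent}(\nu\,|\,\mu)-C\rho^{2-2\delta},$$
where $\mu(dh)=p_{1/2}(h^{-1}g)\,dh$ and $\nu=u(\frac12,\cdot)\,\mu/u(1,g)$.

By the choice of $a$, we have $\nu\ge\frac12\nu_g$, where $\nu_g=p_{1/2}\,\mu/p_1(g)$. Let $J_g=\{h:|h^{-1}g|\ge|g|/2\}$. The map $h\mapsto g^{-1}h$ sends $\nu_g$ to $\nu_{g^{-1}}$. Since $|h|+|h^{-1}g|\ge|g|$, it follows that
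$$\nu_g(J_g)+\nu_{g^{-1}}(J_{g^{-1}})\ge1 .$$
The claim (12) is unchanged by $g\mapsto g^{-1}$, so we may assume $\nu(J_g)\ge\frac14$. By (A), $\mu(J_g)\le Ce^{-c\rho^2}$. Thus
$$\operatorname{Ent}(\nu\,|\,\mu)\ge\nu(J_g)\log\frac1{\mu(J_g)}-\log2\ge c\rho^2-C,$$
which proves (12).

Combining (11) and (12), at $t=1$ we obtain
$$X_v^2\log p+\varepsilon\,\partial_t\log p\ge c\varepsilon\rho^2-C\rho^{2-2\delta}\ge-C'\varepsilon^{-(1/\delta-1)}.$$
By Section 2, this proves the theorem with $\kappa=1/\delta-1$. ∎

## 5. Proof of Theorem 3

The Martinet fields are homogeneous for the weights $(1,1,3)$. By scaling, it suffices to prove (2) at $t=\frac12$. By uniqueness for the bounded Cauchy problem [BB], $\Gamma_{1/2}(0,\cdot)$ is the density of $\big(W_1^1,\,W_1^2,\,\int_0^1(W^2)^2dW^1\big)$.

Let $b$ be a standard Brownian bridge. Put $Y_s=b_s+sx_2$, $I_k=\int_0^1Y^k$ and $D=I_4-I_2^2$. Conditioning on $W^2$ gives, for almost every $x$,
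$$\Gamma_{1/2}(0,x)=(2\pi)^{-3/2}e^{-(x_1^2+x_2^2)/2}\,E\Big[D^{-1/2}\exp\Big(-\frac{(x_3-x_1I_2)^2}{2D}\Big)\Big].\tag{13}$$

**Formula (13) holds everywhere.** Let $H=\|Y\|_\infty$, and let $H'\ge H$ be the $\frac13$-Hölder seminorm of $Y$. The function $Y^2$ takes the values $0$ and $H^2$. So $|Y^2-I_2|\ge H^2/4$ on an interval of length $c(H/H')^3$, and
$$D=\int_0^1(Y^2-I_2)^2\ge c\,H^7/H'^3 .$$
Locally uniformly in $x_2$, the variable $H'$ has all positive moments and $H$ has all negative moments. The latter holds because the values of $Y$ at any finitely many interior times have a bounded joint density. Thus $ED^{-1}$ is locally bounded. By uniform integrability, the right side of (13) is continuous, so (13) holds for all $x$.

Now take $x=(a,0,0)$ with $a\ge0$, so that $Y=b$. We must show that
$$ce^{-Ca}\le\Psi(a):=E\big[D^{-1/2}e^{-a^2I_2^2/(2D)}\big]\le Ce^{-ca}.$$

**Upper bound.** Let $J=\|b\|_\infty^2/I_2$. Expand
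$$b_s=\sum_{j\ge1}\xi_j\frac{\sqrt2\sin\pi js}{\pi j}$$
with independent standard Gaussians $\xi_j$. For an integer $k\ge1$ we have three estimates.

- The sum of the first $k$ terms has supremum norm at most $\sqrt{2kI_2}$.
- The remainder has pointwise variance at most $1/k$, and its expected supremum norm tends to $0$. By Gaussian concentration, its supremum norm exceeds $1$ with probability at most $Ce^{-ck}$.
- Outside an event of probability $e^{-ck}$, we have $I_2\ge(\pi k)^{-2}\sum_{j\le k}\xi_j^2\ge1/(2\pi^2k)$.

Together these give $P(J>Ck)\le Ce^{-ck}$. So $Ee^{2\eta J}<\infty$ for some $\eta>0$. Since $D\le I_4\le JI_2^2$ and $a^2/(2J)+\eta J\ge a\sqrt{2\eta}$,
$$\Psi(a)\le e^{-a\sqrt{2\eta}}\,(ED^{-1})^{1/2}\,(Ee^{2\eta J})^{1/2}.$$

**Lower bound.** Since $\Psi$ is positive and continuous, we may take $a$ large. Let $h$ be the tent function of height $1$ on $[0,1/a]$, so that $\|h'\|^2=4a$. The Cameron–Martin formula and the classical small-ball bound for the Brownian bridge give
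$$P\big(\|b-h\|_\infty\le a^{-1/2}\big)\ge e^{-2a}P\big(\|b\|_\infty\le a^{-1/2}\big)\ge e^{-Ca}.$$
On the event on the left, $I_2\le C/a$ and $c/a\le D\le C$. Hence $\Psi(a)\ge ce^{-Ca}$, which proves (2).

**Consequence for the Li–Yau inequality.** Put
$$\omega(\rho)=\log\Big(t^{5/2}e^{\rho^2/4}\,\Gamma_t\big(0,(\rho\sqrt t,0,0)\big)\Big),$$
which does not depend on $t$. Suppose the kernel satisfies $\mathrm{LY}(1+\varepsilon,N)$ with $\varepsilon\ge0$. For $0<\theta<1$, apply (3) between the space-time points $(\theta^2,(\theta^2\rho,0,0))$ and $(1,(\rho,0,0))$. The Gaussian factors cancel, leaving
$$\omega(\theta\rho)-\omega(\rho)\le2N\log(1/\theta)+\varepsilon\rho^2/4 .$$
By (2), for a fixed small $\theta$ the left side is at least $c\rho-C$. If $\varepsilon=0$, letting $\rho\to\infty$ gives a contradiction. If $\varepsilon>0$, taking $\rho=2c/\varepsilon$ gives $N\ge c'/\varepsilon-C'$. ∎
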